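\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mmin}{\mu_{\min}}

\begin{document}
\title{A sharp volume bound in the numerical criterion for complex Hessian type equations on K\"ahler manifolds}
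\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Nakai--Moishezon criterion for a complex Hessian type equation of any degree on a compact K\"ahler manifold $M$ has to be tested only on $M$ and on subvarieties whose normal bundle is negative in a weak sense. Each gap in the root sequence of the equation bounds the volume of these subvarieties in terms of their negativity. The bound is sharp up to a constant that does not depend on $M$. Finitely many subvarieties suffice, locally uniformly in the class and on every manifold, if and only if the polynomial is strongly strictly right-Noetherian.
\end{abstract}

\tableofcontents

\section{Introduction}

Yau \cite{Y} solved the complex Monge--Amp\`ere equation in every K\"ahler class, and Demailly and P\u{a}un \cite{DP} described these classes by intersection numbers. Similar criteria for the J-equation and its generalizations are due to Chen \cite{C}, Song \cite{S} and Datar--Pingali \cite{DaP}. Chen, Nie and Xu \cite{CNX} treated the equations attached to Lin's right-Noetherian polynomials \cite{L1} on projective manifolds. Fu, Li, Zhang and Zhang \cite{F1} extended their criterion to compact K\"ahler manifolds and to all strictly right-Noetherian polynomials, and Fang and Ma \cite{FM} proved the existence theorem needed in lower degree. These criteria impose inequalities on every subvariety. On a surface, the Hodge index theorem shows that only negative curves matter, and it bounds their volume in terms of their self-intersection. We prove a statement of this kind in every dimension and codimension.

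Let $(M,\chi)$ be a compact connected K\"ahler manifold of dimension $n$, let $\omega_0$ be a closed real $(1,1)$-form, and let $2\le d\le n$. We study
\begin{equation}\label{eq}
\omega^d\wedge\chi^{n-d}=\sum_{k=0}^{d-1}a_k\,\omega^k\wedge\chi^{n-k},\qquad \omega\in[\omega_0].
\end{equation}
Here $a_1,\dots,a_{d-1}$ are real constants and $a_0$ is a smooth function. We always assume that $x^d-\sum a_kx^k$ is strictly right-Noetherian at each point, and that the two sides of \eqref{eq} have the same integral. Let $f$ be this polynomial with $a_0$ replaced by its mean, and let $r_j$ be the largest real root of $f^{(j)}$. Then $r_0>r_1\ge\dots\ge r_{d-1}$. If all these inequalities are strict, $f$ is \emph{strongly strictly} right-Noetherian.

For a polynomial $h=\sum h_kx^k$ of degree at most $p$, put $\Phi_p(h,\omega)=\sum h_k\,\omega^k\wedge\chi^{p-k}$, and let $\Omega_k=\Phi_{n-k}(f^{(k)},\omega_0)$. Fix a K\"ahler form $\kappa$. We say that a subvariety $V$ of codimension $j\ge0$ \emph{passes the test} if
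\begin{equation}\label{test}
\int_V\Omega_k\wedge\kappa^{k-j}>0\qquad\text{for }\max(j,1)\le k<d.
\end{equation}
By \cite{F1,FM}, equation \eqref{eq} has an admissible solution if and only if every subvariety passes. Write $\vol V=\int_V\chi^{\dim V}$. For a resolution $\tilde V$ of $V$, define
\[
\sigma(V)=\inf\{s\in\mathbb R:\ c_1(K_{\tilde V})-c_1(K_M)+s[\chi]\text{ is pseudoeffective on }\tilde V\}.
\]
This number does not depend on the resolution. For smooth $V$, the inequality $\sigma(V)>0$ means that $\det N_{V/M}$ is not pseudoeffective.

Our first theorem applies to every strictly right-Noetherian polynomial.

\begin{theorem}\label{main}
Let $\Lambda\ge1$ bound the coefficients of $f$, and suppose that $\Lambda[\chi]\pm[\omega_0]$, $\Lambda[\chi]-[\kappa]$ and $\Lambda[\kappa]-[\chi]$ are nef. There is a constant $C$, depending only on $n$ and $\Lambda$, for which the following are equivalent.
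\begin{enumerate}
\item Equation \eqref{eq} has a smooth solution satisfying the cone condition.
\item Some form in $[\omega_0]$ satisfies the cone condition.
\item $M$ passes the test, and so does every subvariety $V$ of codimension $1\le j<d$ such that
\begin{equation}\label{bound}
\sigma(V)>0\quad\text{and}\quad (r_{j-1}-r_j)^{n^3}\vol V\le C\,\sigma(V)^j\vol M.
\end{equation}
\end{enumerate}
\end{theorem}

For fixed strongly strictly right-Noetherian $f$, the bound \eqref{bound} is optimal up to the constant in every codimension (Remark~\ref{sharp}). We have not tried to optimize the exponent $n^3$.

\begin{cor}\label{cor}
In (1) and (2), let $f$ be strongly strictly right-Noetherian, and let $C$ also depend on $\min_j(r_{j-1}-r_j)$.
\begin{enumerate}
\item If the bisectional curvature of $\chi$ is at least $-A$, where $A\ge0$, it suffices to test $M$ and the subvarieties of codimension $j$ with $\vol V\le CA^j\vol M$.
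\item Suppose that $[\kappa]=c_1(L)$ with $L$ very ample, and that $AL-K_M$ is nef for some $A\ge1$. Then \eqref{eq} has a solution satisfying the cone condition if and only if $\int_V\Omega_j>0$ for all $V$ of codimension $1\le j<d$ with $L^{n-j}\cdot V\le CA^jL^n$.
\item If $-K_M$ is nef, then for every strictly right-Noetherian $f$ it suffices to test $M$ and its uniruled subvarieties.
\end{enumerate}
\end{cor}

For $d=n$, part (2) is \cite[Theorem 1.1]{CNX} with the subvarieties restricted to bounded degree. The strong strictness assumed there is not needed for the criterion itself, by \cite{F1}. Our second theorem shows that it is exactly the condition for a finite criterion.

\begin{theorem}\label{finite}
Take $\kappa=\chi$.
\begin{enumerate}
\item Fix $M$ and a compact set of triples $([\omega_0],[\chi],f)$ with $f$ strongly strictly right-Noetherian of degree $d$. There is one finite set of subvarieties which, together with $M$, decides solvability for all these triples.
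\item Let $f$ be strictly, but not strongly strictly, right-Noetherian, and let $n\ge d$. There are a projective $n$-fold $(M,\chi)$ and a bounded set of classes satisfying the integrability condition with the following property. For every finite set of subvarieties, one of these classes passes the test on $M$ and on this set, but contains no form satisfying the cone condition.
\end{enumerate}
\end{theorem}

For instance, the equation attached to $x^k-ax^l$, with $a>0$ and $0\le l<k$, admits a finite criterion exactly when $k-l\le2$.

Both theorems rest on the following inequality. The terms $f$-nef and null are recalled in Section~2.

\begin{theorem}\label{null}
Let $f$ be any monic right-Noetherian polynomial of degree $2\le d\le n$ with coefficients bounded by $\Lambda$. Let $\alpha$ be an $f$-nef class such that $\Lambda[\chi]\pm\alpha$ are nef.
\begin{enumerate}
\item If $\int_M\Phi_n(f,\alpha)>0$, every maximal null subvariety $W$ has $\sigma(W)>0$.
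\item If $1\le j<d$ and $r_{j-1}>r_j$, every null subvariety $W$ of codimension $j$ has $\sigma(W)>0$, and the sum over all of them satisfies
\[
\sum_W\frac{\vol W}{\sigma(W)^j}\le\frac{C(n,\Lambda)}{(r_{j-1}-r_j)^{n^3}}\vol M.
\]
\end{enumerate}
\end{theorem}

For example, if $c_1(M)=0$, $d=n$ and $r_{n-2}>r_{n-1}$, then the null curves are rational and $\sum(\vol W)^n\le C\vol M$.

Let us compare this with earlier work. Khalid and Sj\"ostr\"om Dyrefelt \cite{KS} obtained finite criteria on surfaces, and in higher dimension under additional positivity assumptions. Liu \cite{Liu} proved that a semistable J-equation has finitely many null subvarieties; see also \cite{SS}. The closest result is \cite[Theorem 1.1]{F2}: if $r_{j-1}>r_j$, the null subvarieties of codimension at least $j$ have analytic union. Thus the finiteness of the sum above is known, and the bound is what is new. For ample cones, Corollary~\ref{cor}(3) corresponds to the uniruledness of stable base loci \cite{T}.

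The proof filters $\cO_M$ by ideals attached to a chain of subvarieties containing $W$, and compares the slopes of the graded pieces with those of the jets along $W$. This scheme is modelled on Faltings' product theorem \cite{Fa} and Demailly's self-intersection inequality \cite{D}. The local estimate that results is an analogue of Kawamata's subadjunction \cite{K} combined with the inequality of de Fernex--Ein--Musta\c{t}\u{a} \cite{FEM}.

Section~2 collects the results that we quote. Sections~3 and~4 deduce Theorems~\ref{main} and~\ref{finite} and the corollary from Theorem~\ref{null}. The rest of the paper proves Theorem~\ref{null}: Section~5 constructs barriers, Section~6 estimates slopes, and Section~7 combines the estimates.

\section{Preliminaries}

Subvarieties are reduced and irreducible. We often omit pull-backs, and write $\chi$ for its class.

Let $h$ be a polynomial with positive leading coefficient, and let $r(h)$ denote its largest real root. It is \emph{right-Noetherian} if $r(h)\ge r(h')\ge\cdots$, and \emph{strictly} so if in addition $r(h)>r(h')$. For $\deg h\le p$, the polarization of $h$ is the symmetric multi-affine polynomial on $\mathbb R^p$ which equals $h$ on the diagonal. Its value at the eigenvalues of $\omega$ with respect to $\chi$ is $\Phi_p(h,\omega)/\chi^p$.

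Let $\Upsilon_h$ be the set where the polarization and all its nonzero partial derivatives are positive. We write $\omega\in\Upsilon_h$ if the eigenvalues of $\omega$ lie in this set. The \emph{cone condition} asks for positivity of the derivatives only. For right-Noetherian polynomials the following facts are known; see \cite{L1}, \cite[Sections 2, 3]{CNX}, \cite[Section 2]{F1} and \cite[Section 2]{FM}.
\begin{itemize}
\item[(C1)] As a set of Hermitian forms, $\Upsilon_h$ is open, convex and stable under adding semipositive forms. The function $(\Phi_p(h,\cdot)/\chi^p)^{1/\deg h}$ is concave on it.
\item[(C2)] If $\omega\in\Upsilon_h$, its restriction to a subspace of codimension $i<\deg h$ lies in $\Upsilon_{h^{(i)}}$. The forms $\Phi_{p-k}(h^{(k)},\omega)$, $0\le k\le\deg h$, are strictly strongly positive. For $k\ge1$ the cone condition suffices for this.
\item[(C3)] If $\deg g=\deg h$ and $r(g^{(k)})\ge r(h^{(k)})$ for all $k$, then $\Upsilon_g\subset\Upsilon_h$.
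\item[(C4)] If $\deg f=d\le n$ and $T>0$, then $g=(1+x/T)^{n-d}f$ is right-Noetherian, and $\Upsilon_{g^{(j)}}\subset\Upsilon_{f^{(j)}}$ in $\mathbb R^{n-j}$ for $j<d$ \cite[Lemmas 2.13, 3.1]{CNX}.
\end{itemize}

For a class $\alpha$ and $\dim V=p$, put $\langle h,\alpha\rangle_V=(\vol V)^{-1}\int_V\Phi_p(h,\alpha)$. We have the Taylor formula
\begin{equation}\label{taylor}
\Phi_p(h,\alpha+\theta)=\sum_{l\ge0}\frac1{l!}\Phi_{p-l}(h^{(l)},\alpha)\,\theta^l.
\end{equation}
If $\Lambda\chi\pm\alpha$ are nef, then expanding $\alpha=(\alpha+\Lambda\chi)-\Lambda\chi$ gives
\begin{equation}\label{moments}
|\langle x^k,\alpha\rangle_V|\le(3\Lambda)^k.
\end{equation}

\begin{defn}
A class $\alpha$ is \emph{$f$-positive} if it contains a smooth form in $\Upsilon_f$. It is \emph{$f$-nef} if $\alpha+t\chi$ is $f$-positive for all $t>0$. A subvariety $W$ of codimension $1\le j<d$ is \emph{null} if $\langle f^{(j)},\alpha\rangle_W=0$.
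\end{defn}

\begin{theorem}[{\cite[Theorem 1.4]{L2}, \cite[Theorem 1.1]{FM}}]\label{solve}
Under the standing assumptions on \eqref{eq}, conditions (1) and (2) of Theorem~\ref{main} are equivalent.
\end{theorem}

\begin{theorem}[\cite{F1,F2}]\label{criterion}
Let $f$ be right-Noetherian of degree $2\le d\le n$.
\begin{enumerate}
\item A class $\alpha$ is $f$-positive if and only if $\langle f^{(k)},\alpha\rangle_V>0$ for all $V\subseteq M$ and $\operatorname{codim}V\le k\le d$. It is $f$-nef if and only if these numbers are nonnegative.
\item An $f$-nef class with $\langle f,\alpha\rangle_M>0$ and no null subvariety is $f$-positive.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.2]{F1} applied to $f-\langle f,\alpha\rangle_M$, together with \eqref{taylor}. Part (2) is the case of empty null locus in \cite[Theorem 1.1, Proposition 3.1]{F2}.

\begin{prop}[{\cite[Proposition 3.2]{F1}, \cite[Proposition 2.8]{F2}}]\label{dual}
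Let $(Y,\chi)$ be compact K\"ahler of dimension $p\ge2$, let $h$ be right-Noetherian of degree $p$, and let $\psi$ be a closed real $(1,1)$-form. Suppose that for every strictly positive $\partial\bar\partial$-closed $(p-1,p-1)$-form $\Gamma$ there is a smooth form $\zeta\in\bar\Upsilon_h$ with $\int\zeta\wedge\Gamma\le\int\psi\wedge\Gamma$.

Then for every $\epsilon>0$ there are a modification $Y'\to Y$, an effective $\mathbb R$-divisor $F_0$ on $Y'$, and a smooth closed form in $[\psi+\epsilon\chi]-[F_0]$ which lies in $\bar\Upsilon_h$ on a dense open set.
\end{prop}

The first reference, applied after translating by $r(h^{(p-1)})\chi$, gives a current in $[\psi]$ with absolutely continuous part in $\bar\Upsilon_h$. The second approximates it by currents with analytic singularities. We may take $Y'\to Y$ to be a composition of blow-ups.

We next turn to coherent sheaves. We use the Grothendieck--Riemann--Roch theorem for compact complex manifolds \cite{OTT}, and denote by $[\cG]_D$ the $D$-dimensional cycle of a sheaf $\cG$.

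\begin{lemma}\label{RR}
Let $\varpi:P\to X$ be a projective morphism to a compact K\"ahler manifold, let $L$ be relatively ample, and let $\cG$ be coherent with $\dim\Supp\cG\le D$. For $\beta\in H^{1,1}(X)$ and $\Omega\in H^{l,l}(X)$ with $l\le D$, as $a\to\infty$,
\[
\int_X\ch\big(\varpi_*(\cG\otimes L^a)\big)e^{a\beta}\Omega=\frac{a^{D-l}}{(D-l)!}\int_{[\cG]_D}(L+\beta)^{D-l}\Omega+O(a^{D-l-1}).
\]
\end{lemma}

\begin{proof}
Higher direct images vanish for large $a$, so both sides are additive in $\cG$. We may therefore assume that $\cG$ is a module on a subvariety with resolution $\rho$. In the Grothendieck group, $\cG$ differs from $R\rho_*(\rho^*\cG)$ by sheaves with support of smaller dimension. Apply Riemann--Roch to $\varpi\circ\rho$ and use induction on the dimension.
\end{proof}

Let $X$ be compact K\"ahler of dimension $q$, with a closed semipositive $(q-1,q-1)$-form $\gamma$. Put $\deg\cE=\int c_1(\cE)\wedge\gamma$. Let $\mmin(\cE)$ be the infimum of the slopes $\deg\cQ/\rk\cQ$ over the nonzero torsion-free quotients $\cQ$ of $\cE$. It is $+\infty$ if $\cE$ is torsion.

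\begin{lemma}\label{slopes}
\begin{enumerate}
\item If $\cE\to\cE''$ is surjective and $\cE'$ maps generically onto its kernel, then $\mmin(\cE)\ge\min\{\mmin(\cE'),\mmin(\cE'')\}$.
\item A torsion-free sheaf of slope at least $\mu$ has a nonzero subsheaf with $\mmin\ge\mu$.
\item $\mmin(\cE)>-\infty$, and $\mmin(\cE\otimes\cF)\ge\mmin(\cE)+\mmin(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the degree is additive and is nonnegative on torsion sheaves. For (2), take a subsheaf of least rank among those of slope at least $\mu$.

For (3), pass to a modification on which $\cE$ and $\cF$ are locally free modulo torsion. Exceptional divisors have degree zero, so $\mmin$ does not change. Any smooth metric now bounds $\mmin$ from below. If $\gamma$ is strictly positive, it comes from a Gauduchon metric. By \cite{LZZ}, a vector bundle then has Hermitian metrics whose normalized mean curvature exceeds any given number below $\mmin$, and this implies the tensor inequality. In general, use $\gamma+s\rho^{q-1}$ with $\rho$ K\"ahler. This lowers $\mmin(\cE)$ and $\mmin(\cF)$ by at most $O(s)$. Fix a quotient of $\cE\otimes\cF$ and let $s\to0$.
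\end{proof}

\section{Proof of the first main theorem}

In this section and the next we assume Theorem~\ref{null}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{solve} and (C2), only (3)$\Rightarrow$(2) needs proof. Choose $0<\epsilon<1$ so small that $\tilde f=f+\epsilon$ has $r(\tilde f)-r_1\ge(r_0-r_1)/2$. Let $t_0$ be the infimum of those $t\ge0$ for which $[\omega_0]+t[\kappa]$ is $\tilde f$-positive. For $t>\Lambda(\Lambda+|r_0|)$ the class $[\omega_0]+t[\kappa]-r_0\chi$ is K\"ahler, so $t_0$ is bounded in terms of $n$ and $\Lambda$. The class $\alpha=[\omega_0]+t_0[\kappa]$ is $\tilde f$-nef, and Theorem~\ref{null} applies to it with a constant depending only on $n$ and $\Lambda$.

Since $M$ passes the test, \eqref{taylor} gives $\langle\tilde f,\alpha\rangle_M\ge\epsilon$. In the same way, a subvariety which passes the test is not null for $\alpha$. If $\alpha$ had a null subvariety, a maximal one would satisfy \eqref{bound} by Theorem~\ref{null}, so it would pass the test. Hence there is none, and $\alpha$ is $\tilde f$-positive by Theorem~\ref{criterion}(2). This is an open condition, so $t_0=0$. Finally, forms in $\Upsilon_{\tilde f}$ satisfy the cone condition.
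\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $V$ have codimension $j$ and dimension $q$.

(1) Wedging with $\bigwedge^qT_{\tilde V}$ gives a generically surjective map $\bigwedge^jT_M\to K_{\tilde V}\otimes K_M^{-1}$ on $\tilde V$. The quotient metric has curvature current at least $-jA\chi$. Hence
\begin{equation}\label{curv}
\sigma(V)\le jA.
\end{equation}

(2) By Kawamata--Viehweg vanishing, $h^0(K_{\tilde V}+kL)$ is a polynomial of degree $q$ for $k\ge1$. It is nonzero for some $k\le q+1\le n$, so $\sigma(V)\le\Lambda(A+n)$. Thus the subvarieties in Theorem~\ref{main}(3) have $L$-degree at most $CA^jL^n$. The integral in \eqref{test} is the integral of $\Omega_k$ over a general linear section of $V$. The components of this section have codimension $k\ge j$ and degree at most that of $V$.

(3) If $\sigma(V)>0$ and $-K_M$ is nef, then $K_{\tilde V}$ is not pseudoeffective. So $V$ is uniruled, by \cite{BDPP} in the projective case and \cite{O} in general.
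\end{proof}

\section{Proof of the second main theorem}

\begin{proof}[Proof of Theorem~\ref{finite}(1)]
On the compact set, $\Lambda$ and the reciprocals of the root gaps are bounded. By \eqref{curv} for one fixed metric, $\sigma$ is uniformly bounded above. Consider all subvarieties which are null for one of the triples $(\alpha,\chi,\tilde f)$ occurring in the proof of Theorem~\ref{main}. That proof shows that it suffices to test these and $M$. By Theorem~\ref{null}(2) they have bounded volume, so they lie in finitely many homology classes. All subvarieties in one such class have the same volume and are null for the same triple. By Theorem~\ref{null}(2) again, there are finitely many of them.
\end{proof}

For the converse, fix $1\le j<d$ with $r_0>\dots>r_j$. Let $B$ be a projective manifold of dimension $n-j$ with a very ample bundle $L$. Let $\varpi:M\to B$ be the bundle of lines in $\cO\oplus(L^{-1})^{\oplus j}$, and identify $B$ with the section given by $\cO$. The class $\xi=c_1(\cO_M(1))$ is nef and vanishes on $B$. We take $\chi$ in the ample class $\xi+L$.

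\begin{lemma}\label{example}
For each sufficiently small nef class $\beta$ on $B$ there is $a>0$, bounded in terms of $n$ and $f$, with the following property. The class $r_j\chi+a\xi+\beta$ satisfies the integrability condition, and every subvariety not contained in $B$, including $M$, passes the test.
\end{lemma}

\begin{proof}
For $\theta$ nef and $V$ of codimension $i\le k$,
\begin{equation}\label{expand}
\int_V\Phi_{n-i}(f^{(k)},r_j\chi+\theta)=\sum_{l=0}^{d-k}\frac{f^{(k+l)}(r_j)}{l!}\int_V\theta^l\chi^{n-i-l}.
\end{equation}
If $k\ge j$, no term is negative. The base locus of $2\xi-\chi=\xi-L$ is contained in $B$. So for $V\not\subset B$,
\begin{equation}\label{xi}
2^{-l}\vol V\le\int_V\xi^l\chi^{n-i-l}\le\vol V.
\end{equation}
Subvarieties of codimension less than $j$ are not contained in $B$. Theorem~\ref{criterion}(1) therefore shows that $r_j\chi+a_1\xi$ is $f$-nef for some $a_1=a_1(n,f)$. Let $J$ be the compact set of $a\in[0,a_1]$ for which $r_j\chi+a\xi$ is $f$-nef. It omits $0$, because $f^{(j-1)}(r_j)<0$.

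Let $1\le i<j$. By Theorem~\ref{null}(2) and \eqref{curv}, an $f$-nef class has finitely many null subvarieties of codimension $i$. They are therefore invariant under connected groups of automorphisms. The group generated by $GL_j$ and the maps $(z,y)\mapsto(z+\sum s_ky_k,y)$, with $s_k\in H^0(L)$, is transitive on each fibre minus its point in $B$. So these null subvarieties have the form $\varpi^{-1}(Z)$.

The number $\langle f^{(i)},r_j\chi+a\xi\rangle_{\varpi^{-1}(Z)}$ is the same for all $Z$ of codimension $i$, and there are infinitely many such $Z$. Hence it is positive for $a\in J$. Now suppose that $\alpha=r_j\chi+a\xi+\beta+t\chi$ is $f$-nef, with $a\in[0,a_1]$ and with $\beta$ and $t\ge0$ small. Then $a$ is close to $J$. The numbers $\langle f^{(i)},\alpha\rangle_V$ are continuous in $\alpha$, uniformly in $V$. It follows that $a>0$ and that $\alpha$ has no null subvariety of codimension less than $j$.

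For small $t>0$, take the least $a\ge0$ for which $\alpha$ is $f$-nef. By \eqref{expand}, there is no null subvariety of codimension at least $j$ either. If $\langle f,\alpha\rangle_M>0$, then $\alpha$ is $f$-positive by Theorem~\ref{criterion}(2), which contradicts the minimality of $a$. So $\langle f,\alpha\rangle_M=0$.

Let $t\to0$ along a subsequence. The limit class is $f$-nef, satisfies the integrability condition, and has $a>0$. For $V\not\subset B$, the inequalities \eqref{test} with $k\ge j$ follow from \eqref{expand} and \eqref{xi}. Those with $k<j$ follow by taking general linear sections, since these are not null.
\end{proof}

\begin{rmk}\label{sharp}
Let $f$ be strongly strictly right-Noetherian and take $\beta=0$. By \eqref{expand}, $B$ is then the only subvariety that fails the test. We have $\sigma(B)=j$, the ratio $\vol B/\vol M$ depends only on $n$ and $j$, and $\Lambda$ can be taken to depend only on $n$ and $f$. Multiplying $\omega_0$ and $\chi$ by $s>0$ preserves $\Lambda$, and multiplies both this ratio and $\sigma(B)^j$ by $s^{-j}$. Thus \eqref{bound} can be improved only in its constant.
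\end{rmk}

\begin{proof}[Proof of Theorem~\ref{finite}(2)]
Let $j\ge1$ be least with $r_j=r_{j+1}$. Let $m$ be the multiplicity of $r_j$ as a root of $f^{(j)}$. Then $2\le m\le d-j$, and $f^{(k)}(r_j)>0$ for $j+m\le k\le d$. Let $S$ be a surface with infinitely many $(-1)$-curves, such as $\mathbb P^2$ blown up at nine very general points. Take
\[
B=S\times\mathbb P^{m-2}\times\mathbb P^{n-j-m}.
\]
Given finitely many subvarieties, choose a $(-1)$-curve $E$ which is not the image in $S$ of any of those lying in $B$. Let $S\to S'$ contract $E$. Let $\beta$ be the pull-back of a small ample class on $S'\times\mathbb P^{m-2}$, and take the class given by Lemma~\ref{example}.

Let $V\subset B$ be one of the given subvarieties, of codimension $i$ in $M$. Its image in $S'\times\mathbb P^{m-2}$ has dimension at least $j+m-i$. So for $i\le k<d$, the term $l=\max(j+m-k,0)$ of \eqref{expand} is positive, and $V$ passes the test. On the other hand, $E\times\{\mathrm{pt}\}\times\mathbb P^{n-j-m}$ has codimension $j+m-1<d$, and both $\xi$ and $\beta$ vanish on it. It is null because $f^{(j+m-1)}(r_j)=0$. By (C2), no form in the class satisfies the cone condition.
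\end{proof}

\section{The barrier construction}

From now on $f$, $\alpha$ and $\Lambda$ are as in Theorem~\ref{null}. Fix $1\le j<d$ and put $q=n-j$. In this section, $c$ and $C$ are positive constants depending only on $n$ and $\Lambda$.

\begin{defn}\label{barrier}
Let $V$ have codimension less than $j$, and let $\delta,\Delta>0$. A \emph{$(\delta,\Delta)$-barrier} on $V$ consists of a projective resolution $\pi:Y\to V$, an effective $\mathbb Q$-divisor $F$ whose support contains $\pi^{-1}(V_{\rm sing})$, and a smooth closed form $\eta\in\alpha-\delta\chi-[F]$ on $Y$, such that:
\begin{enumerate}
\item $\Delta\chi-[F]$ is a K\"ahler class, and $\eta$ is positive on $\ker d\pi$;
\item $\eta$ lies in $\bar\Upsilon_{f^{(j)}}$ on every $q$-plane on which $\chi$ is positive definite.
\end{enumerate}
\end{defn}

One can always increase $\Delta$, and one can decrease $\delta$ by adding a multiple of $\chi$ to $\eta$.

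\begin{prop}\label{exist}
Let $V$ have codimension $i<j$.
\begin{enumerate}
\item If $\langle f^{(i)},\alpha\rangle_V>0$, then $V$ carries a barrier.
\item If $\tau=r_{j-1}-r_j>0$, then $V$ carries a $(c\tau^d,C\tau^{-d^2})$-barrier.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p=n-i\ge2$.

\emph{Step 1: raising the degree.} As in \cite{CNX}, put $g=(1+x/T)^{n-d}f$. Coefficientwise,
\[
g^{(k)}=f^{(k)}+O(T^{-1})\quad(k\le d),\qquad T^{k-d}g^{(k)}=k!\tbinom{n-d}{k-d}+O(T^{-1})\quad(d<k\le n).
\]
Let $0<t\le1$ and $\alpha_t=\alpha+t\chi$. Since $\alpha$ is $f$-nef, \eqref{taylor} gives $\langle f^{(k)},\alpha_t\rangle_Z\ge t^{d-k}$ whenever $\operatorname{codim}Z\le k\le d$. By \eqref{moments} and Theorem~\ref{criterion}(1), for $T\ge Ct^{-d}$ the class $\alpha_t$ contains a form $\omega\in\Upsilon_g$.

\emph{Step 2: a polynomial with positive mass.} We find $\delta\in(0,1]$, independent of $t$ and of large $T$, and a right-Noetherian $h$ of degree $p$, such that
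\begin{equation}\label{h}
h^{(j-i)}=g^{(j)},\qquad \Upsilon_{g^{(i)}}\subset\Upsilon_h,\qquad \langle h,\alpha_t\rangle_V\ge3\delta\,\langle h',\alpha_t\rangle_V.
\end{equation}
Our $h$ will have bounded coefficients. So by \eqref{moments} it is enough to bound $\langle h,\alpha_t\rangle_V$ from below. In case (1), take $h=g^{(i)}$.

In case (2), let $x_1=r_j+\tau/3$ and $x_2=r_j+2\tau/3$. Taylor's formula at $r_j$ gives $f^{(k)}(x_1)\ge(\tau/3)^{d-k}$ for $j\le k\le d$. Integrating $f^{(j)}$ from $x_2$ to $r_{j-1}$ then gives $f^{(j-1)}(x_2)\le-(\tau/3)^{d-j+1}$. So for $T\ge C\tau^{-d}$,
\[
r(g^{(j)})<x_1<x_2<r(g^{(j-1)}),\qquad g^{(j)}(x_1)\ge c\tau^{d-j}.
\]
Let $h$ be the $(j-i)$-fold integral of $g^{(j)}$ from $x_1$. It is right-Noetherian, and $h(x_2)\ge c\tau^d$. The root sequence of $h-h(x_2)$ is $x_2,x_1,\dots,x_1,r(g^{(j)}),\dots$, with $x_1$ repeated $j-i-1$ times. By (C3), $\Upsilon_{g^{(i)}}\subset\Upsilon_{h-h(x_2)}$. By (C2), $\langle h,\alpha_t\rangle_V\ge h(x_2)$. Thus \eqref{h} holds with $\delta=c\tau^d$.

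Now fix $t=\delta$, and then $T$. In case (2) we can take $T=C\tau^{-d^2}$. Put $r=r(g^{(n-1)})$. Then $|r|\le T+C$, and every form in $\bar\Upsilon_h$ is at least $r\chi$.

\emph{Step 3: a current on a resolution.} An embedded resolution $Y_0\to V$ carries a K\"ahler form $\rho\in\chi-[E]$, where $E$ is effective and its support contains the preimage of $V_{\rm sing}$. Let $b>3\delta+|r|$ exceed all eigenvalues of $\omega$. For $s>0$ put
\[
\chi_s=\chi+s\rho,\qquad \omega_s=\omega+bs\rho.
\]
In this step, $\Phi_p$ and $\Upsilon_h$ refer to $\chi_s$. The pair $(\omega_s,\chi_s)$ is the restriction of $(\omega\oplus bs\rho,\chi\oplus s\rho)$ to a subspace of $TM\oplus TY_0$. By interlacing, the eigenvalues of $\omega_s$ dominate the $p$ smallest eigenvalues of $\omega$. So $\omega_s\in\Upsilon_h$ by (C2) and \eqref{h}. For small $s$, \eqref{h} also gives
\[
\delta_s:=\int\Phi_p(h,\omega_s)\Big/\int\Phi_p(h',\omega_s)>\tfrac52\delta.
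\]

We check the hypothesis of Proposition~\ref{dual} for $\psi=\omega_s-\delta_s\chi_s$, by the method of Popovici \cite{P}; compare \cite{F1}. Given $\Gamma$, Theorem~\ref{solve} provides $\omega'\in[\omega_s]$, lying in $\Upsilon_h$, with $\Phi_p(h,\omega')=a\,\chi_s\wedge\Gamma$ for a constant $a>0$. Let $u=\Phi_p(h,\omega')/\Phi_p(h',\omega')$. By (C2), the function $x\mapsto\Phi_p(h,\omega'-x\chi_s)$ is convex as long as $\omega'-x\chi_s\in\Upsilon_h$. So it cannot reach zero before its tangent line does, and $\zeta=\omega'-u\chi_s\in\bar\Upsilon_h$. By Cauchy--Schwarz,
\[
\int u\,\chi_s\wedge\Gamma\ge a\,\frac{(\int\chi_s\wedge\Gamma)^2}{\int\Phi_p(h',\omega')}=\delta_s\int\chi_s\wedge\Gamma.
\]
Thus $\int\zeta\wedge\Gamma\le\int\psi\wedge\Gamma$. We obtain $Y\to Y_0$, $F_0\ge0$, and a smooth form $\eta_0\in[\omega_s-\frac52\delta\chi_s]-[F_0]$ lying in $\bar\Upsilon_h$ on a dense open set.

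\emph{Step 4: conclusion.} Put $\eta_1=\eta_0-r\chi_s+r\chi$. We have $\eta_0-r\chi_s\ge0$ and $\chi\le\chi_s$. So on a dense open set, $\eta_1$ lies in $\bar\Upsilon_h$ with respect to $\chi$. By (C2), (C4) and continuity, $\eta_1$ satisfies condition (2) of Definition~\ref{barrier}, and $\eta_1\ge r\chi$. Its class is
\[
\alpha-(\tfrac32\delta-s')\chi-[F_0+s'E],\qquad s'=s(b-\tfrac52\delta-r)>0.
\]
Take $s$ so small that $s'<\delta/4$. Add to $\eta_1$ a small multiple of a K\"ahler form on $Y$ whose class is $\chi$ minus an effective divisor. Then perturb the coefficients of the resulting divisor $F$ to be rational, and add a positive multiple of $\chi$. This gives $\eta\in\alpha-\delta\chi-[F]$ with $\eta\ge\eta_1$ and $\eta-r\chi$ K\"ahler. As $\Lambda\chi-\alpha$ is nef, we may take $\Delta=\Lambda+|r|$.
\end{proof}

For a barrier, $-F$ is $\pi$-ample. So for sufficiently divisible $m$, the sheaf $\fa=\pi_*\cO_Y(-mF)$ satisfies $\fa^a=\pi_*\cO_Y(-amF)$ for all $a\ge1$. It is an ideal on the normalization of $V$ which vanishes over $V_{\rm sing}$. After replacing $m$ by a multiple, it lies in the conductor. Then $\fa$ is an ideal of $\cO_V$ with zero set $\pi(\Supp F)$, its blow-up is $Y$, and $\cO_Y(1)=\cO_Y(-mF)$. We call $\fa$ the \emph{barrier ideal of level $m$}.

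\section{Slopes along a null subvariety}

Fix a null subvariety $W$ of codimension $j$, and fix $\delta>0$. Choose a projective resolution $\nu:X\to W$ on which the conormal bundle of $W_{\rm reg}$ extends to a subbundle $N^*\subset\nu^*\Omega^1_M$.

Let $\epsilon=\delta/4n$, and choose $\omega\in\alpha+\epsilon\chi$ in $\Upsilon_f$. Put
\[
\gamma=\lambda\,\Phi_{q-1}(f^{(j+1)},\omega),\qquad \Psi=\lambda\,\Phi_q(f^{(j)},\omega),
\]
where $\lambda>0$ is chosen so that $\int_W\chi\wedge\gamma=1$. Degrees on $X$ are taken with respect to the closed positive form $\gamma$. The polynomial $t\mapsto\langle f^{(j)},\alpha+t\chi\rangle_W$ has nonnegative coefficients and vanishes at $0$. Its value at $\epsilon$ is thus at most $\epsilon$ times its derivative, so $\int_W\Psi\le\epsilon$. On any $q$-plane, the concavity in (C1) gives
\begin{equation}\label{support}
(\eta-\omega)\wedge\gamma\ge-n\Psi\qquad\text{for all }\eta\in\bar\Upsilon_{f^{(j)}}.
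\end{equation}
From here on, constants $C$ may depend on all the fixed data.

\begin{lemma}\label{ideal}
Let $V\supsetneq W$ carry a $(\delta,\Delta)$-barrier. For sufficiently divisible $m$, the barrier ideal of level $m$ satisfies $\mmin(\nu^*\fa)\ge m\delta/2$. In particular, it vanishes on $W$.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be a subvariety of dimension $q+k$ with $\pi(Z)=W$. Let $v>0$ be the degree of $(-F)^k$ on its general fibre. The form $\zeta=\eta-\omega$ represents $-F-(\delta+\epsilon)\chi$. At a general point of $Z$, it is positive on the vertical tangent space, and the $\zeta$-orthogonal complement of this space maps isomorphically to $TW$. Applying \eqref{support} on the complement gives
\[
\zeta^{k+1}\wedge\gamma\ge-(k+1)n\,\zeta^k\wedge\Psi.
\]
Integrating, and using $\chi^2\wedge\gamma=0$ on $W$, we get
\begin{equation}\label{height}
\frac1{(k+1)v}\int_Z(-F)^{k+1}\gamma\ge\delta+\epsilon-n\epsilon>\tfrac34\delta.
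\end{equation}

We now adapt the induction in Zhang's arithmetic Nakai--Moishezon theorem \cite{Z}. Fix a barrier ideal $\fa_0$ of level $m_0$, and put $\mu=\frac23\delta m_0$. Let $\varpi:P=X\times_VY\to X$. We claim that every coherent sheaf $\cG$ on $P$ satisfies
\[
\mmin(\varpi_*\cG(a))\ge\mu a-C\qquad(a\gg0).
\]
Since $\varpi_*\cO_P(a)=\nu^*(\fa_0^a)$ for large $a$, this proves the slope bound for $\fa=\fa_0^a$.

We use induction on $\dim\Supp\cG$. The functor $\cG\mapsto\varpi_*\cG(a)$ is exact on any given sequence for large $a$. By Lemma~\ref{slopes}(1), we may assume that $\cG$ is a module on a subvariety $Z\subset P$. We may also assume that $Z$ dominates $X$, as otherwise the direct images are torsion.

By Lemma~\ref{RR} and \eqref{height}, $\varpi_*\cO_Z(a_0)$ has slope at least $\mu a_0$ for some large $a_0$. By Lemma~\ref{slopes}(2), it has a nonzero subsheaf $\mathcal S$ with $\mmin(\mathcal S)\ge\mu a_0$. The cokernel $\cG'$ of $\varpi^*\mathcal S\otimes\cG(-a_0)\to\cG$ is supported in a proper analytic subset of $Z$. For large $a$, the sheaf $\mathcal S\otimes\varpi_*\cG(a-a_0)$ maps generically onto the kernel of $\varpi_*\cG(a)\to\varpi_*\cG'(a)$. Lemma~\ref{slopes} and the induction hypothesis give
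\[
\mmin(\varpi_*\cG(a))\ge\min\{\mu a_0+\mmin(\varpi_*\cG(a-a_0)),\ \mu a-C\}.
\]
The claim follows by induction on $a$.

Finally, if $\fa$ did not vanish on $W$, the image of $\nu^*\fa\to\cO_X$ would be a nonzero quotient of degree at most $0$.
\end{proof}

Let $\cQ$ be a coherent sheaf on $M$ supported in $W$. Let $\ell(\cQ)$ be its generic length along $W$, and put $\deg_M\cQ=\int_M\ch_{j+1}(\cQ)\wedge\gamma$. Both are additive. If $\ell(\cQ)=0$, then $\deg_M\cQ=\int_{[\cQ]_{q-1}}\gamma\ge0$.

For $\cE$ on $X$, the higher direct images under $\nu$ are supported in dimension at most $q-2$. So Riemann--Roch gives a constant $c_0$ with
\begin{equation}\label{push}
\deg_M\nu_*\cE=\deg\cE+c_0\rk\cE.
\end{equation}
Let $\cQ$ be a torsion-free $\cO_W$-module, and let $\cE=\nu^*\cQ/\text{torsion}$. In codimension one, the conductor of $W$ annihilates $\nu_*\cE/\cQ$, and $\cE$ is locally free. Hence
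\begin{equation}\label{cond}
\deg_M\cQ\ge\deg\cE-C\rk\cE.
\end{equation}

For a coherent sheaf $\cF$ on $M$ and $b>0$, define
\[
\Theta_b(\cF)=\sup\{b\,\ell(\cQ)-\deg_M\cQ:\ \cQ\text{ a quotient of }\cF\text{ supported in }W\}\in[0,\infty].
\]

\begin{lemma}\label{theta}
\begin{enumerate}
\item $\Theta_b$ is subadditive in short exact sequences, and $\Theta_b(\cF)=0$ if $W\not\subset\Supp\cF$.
\item If an ideal $\fa$ vanishes on $W$, then $\Theta_b(\cF)\le\sum_{e\ge0}\Theta_b(\fa^e\cF/\fa^{e+1}\cF)$.
\item If $\cF$ is an $\cO_W$-module, then $\Theta_b(\cF)\le\rk\cF\cdot(b+C-\mmin(\nu^*\cF))_+$, with $C$ independent of $\cF$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A filtration of $\cF$ induces a filtration of each quotient $\cQ$. This gives (1). It also gives (2), because a power of $\fa$ annihilates $\cQ$. In (3), removing the torsion of $\cQ$ does not decrease $b\,\ell(\cQ)-\deg_M\cQ$, and then \eqref{cond} applies.
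\end{proof}

\begin{lemma}\label{jets}
If $\sigma>\max(\sigma(W),0)$, then
\[
\Theta_b(\cO_M)\ge\Big(\frac j\sigma\Big)^j\frac{b^{j+1}}{(j+1)!}-O(b^j)\qquad(b\to\infty).
\]
\end{lemma}

\begin{proof}
Let $I_a$ be the ideal of functions vanishing to order at least $a$ at every point of $W$. The $a$-th Taylor coefficient embeds $G_a=I_a/I_{a+1}$ in $\cE_a=\nu_*S^aN^*$, and this embedding is an isomorphism over $W_{\rm reg}$. Thus $\cQ_s=\cO_M/I_s$ has $\ell(\cQ_s)=\binom{s+j-1}{j}$. By \eqref{push},
\begin{equation}\label{deg}
\deg_M\cQ_s=\tbinom{s+j-1}{j+1}\deg N^*-\sum_{a<s}\deg_M(\cE_a/G_a)+O(s^j).
\end{equation}
Here $\det N^*=K_M-K_X+R$, where $R$ is the zero divisor of $\det(\nu^*\Omega^1_M/N^*)\to K_X$. We show that the sum in \eqref{deg} compensates for $R$.

Let $D\subset W$ be a subvariety of dimension $q-1$, with ideal $\fm\subset\cO_M$. Let $D_k\subset X$ be the prime divisors mapping onto $D$. Let $e_k$ be the order of $\fm$ along $D_k$, and put $e_D=\sum_ke_k\deg(D_k\to D)$. Near a general point of $D$, choose functions $z_1,\dots,z_{q-1}$ restricting to coordinates on $D$, and $x\in\fm$ of order $e_k$ along $D_k$. The form $\nu^*(dz_1\wedge\dots\wedge dz_{q-1}\wedge dx)$ vanishes to order $e_k-1$ along $D_k$. So $R$ has multiplicity at most $e_k-1$ there. Components of $R$ with smaller image have degree zero. Therefore
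\begin{equation}\label{ram}
\int_R\gamma\le\sum_D(e_D-1)\int_D\gamma,
\end{equation}
where $D$ runs over the $(q-1)$-dimensional images of the components of $R$.

Now take generic lengths along $D$. The Taylor coefficient maps $I_a\cap\fm^s$ into $\fm^{s-a}\cE_a$, because $S^aN^*$ is a subbundle of $S^a\nu^*\Omega^1_M$. So the image of $G_a$ in $\cE_a/\fm^{s-a}\cE_a$ is a quotient of $(I_a+\fm^s)/(I_{a+1}+\fm^s)$. Summing over $a$ gives
\begin{align*}
\sum_{a<s}\operatorname{length}(\cE_a/G_a)
&\ge\sum_{a<s}\operatorname{length}(\cE_a/\fm^{s-a}\cE_a)-\operatorname{length}(\cO_M/\fm^s)\\
&=e_D\sum_{a<s}(s-a)\tbinom{a+j-1}{j-1}-\tbinom{s+j}{j+1}=(e_D-1)\tbinom{s+j}{j+1}.
\end{align*}
By the definition of $\sigma(W)$, we have $\deg(K_M-K_X)\le\sigma$. Together with \eqref{deg} and \eqref{ram}, this yields $\deg_M\cQ_s\le\sigma s^{j+1}/(j+1)!+O(s^j)$. Use $\cQ_s$ with $s=\lfloor jb/\sigma\rfloor$ in the definition of $\Theta_b$.
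\end{proof}

\section{Main proof}

We prove Theorem~\ref{null}. Let $\mathcal W$ be a nonempty finite set of null subvarieties of codimension $j$. In case (1), it consists of one maximal null subvariety. In case (2), it is arbitrary.

Call $V$ \emph{active} if it properly contains a member of $\mathcal W$. By Proposition~\ref{exist}, every active $V$ carries a barrier. Choose one on $M$, then one on each active component of $\pi(\Supp F)$, and continue in this way. Dimensions drop, so only finitely many barriers are used. We may give them common constants $(\delta,\Delta)$. In case (2), these are $(c\tau^d,C\tau^{-d^2})$. We shall show that $\sigma(W)>0$ for all $W\in\mathcal W$, and that
\begin{equation}\label{goal}
\sum_{W\in\mathcal W}\frac{\vol W}{\sigma(W)^j}\le\Big(\frac{2\Delta}{j\delta}\Big)^j\vol M.
\end{equation}
Since $jd(d+1)\le n^3$ and $\tau$ is bounded, this proves the theorem.

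Apply Section~6 to each $W\in\mathcal W$. Choose a common level $m$ such that Lemma~\ref{ideal} holds for all the barrier ideals $\fa_V$ and all $W\subset V$. Put $\beta=m\Delta\chi$.

\emph{Step 1: the mass of a graded module.} Let $\cR^V=\cO_M\oplus\fa_V\oplus\fa_V^2\oplus\cdots$, viewed as a graded $\cO_M$-algebra. Let $\cR$ be a finite tensor product of such algebras, with the total grading. Let $z$ be a variable of degree one.

The class $\cO(1)+\beta$ is nef on $\operatorname{Proj}\cR[z]$. Indeed, $\cO_Y(-mF)$ has a smooth metric with curvature at least $-\beta$, by Definition~\ref{barrier}(1). This metric gives a continuous norm $|y_V|$ on the cone $\operatorname{Spec}\cR^V$, and $\log|y_V|^2$ is $\beta$-plurisubharmonic. Then $\log(|z|^2+\sum|y_V|^2)$ defines a continuous metric on $\cO(1)$ with curvature at least $-\beta$ on any resolution of a subvariety.

Let $\mathcal K$ be a finitely generated graded $\cR[z]$-module whose support in $\operatorname{Proj}\cR[z]$ has dimension at most $n$. Lemma~\ref{RR} now gives
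\begin{equation}\label{positive}
\int_M\ch(\mathcal K_A)\,e^{A\beta}\chi^q=e(\mathcal K)\frac{A^j}{j!}+O(A^{j-1}),\qquad e(\mathcal K)\ge0.
\end{equation}

Let $\cM$ be a finitely generated graded $\cR$-module whose support in $\operatorname{Spec}\cR$ has dimension at most $n$. Define $\mass\cM=e(\cM[z])$, where $\cM[z]_A=\bigoplus_{a\le A}\cM_a$. The mass is nonnegative and additive. For $\cO_M$, placed in degree zero, it equals $(m\Delta)^j\vol M$.

Suppose that $\cM$ is an $\cO_V$-module with $V$ active, and write $\fa=\fa_V$. Define
\[
(\gr\cM)_A=\bigoplus_{a+e=A}\fa^e\cM_a/\fa^{e+1}\cM_a,\qquad
\mathcal K_A=\bigoplus_{a+e=A}\fa^{e+1}\cM_a.
\]
Both are finitely generated graded modules over $\cR\otimes\cR^V$. The first is supported on a normal cone, of dimension at most $n$. The second is a Rees module, whose affine support has dimension at most $n+1$. So \eqref{positive} applies to $\mathcal K$, with $z$ acting as zero. In the Grothendieck group,
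\[
(\gr\cM)[z]_A=\cM[z]_A-\mathcal K_A.
\]
Hence
\begin{equation}\label{mono}
\mass(\gr\cM)\le\mass\cM.
\end{equation}

\emph{Step 2: descent.} The module $\gr\cM$ is annihilated by $\fa_V$ and by the ideal of $V$. It therefore has a finite filtration by graded submodules in which each quotient is an $\cO_{V'}$-module, for some component $V'$ of the zero set of $\fa_V$. Start with $\cO_M$. Whenever a module is attached to an active $V$, replace it by these quotients.

The process ends with finitely many modules. Each is attached either to some $W\in\mathcal W$, or to a subvariety containing no member of $\mathcal W$. Let $\cM^W$ run over the modules attached to $W$, and let $m_W$ be the sum of their masses. By \eqref{mono},
\begin{equation}\label{total}
\sum_{W\in\mathcal W}m_W\le(m\Delta)^j\vol M.
\end{equation}

Fix $W$ and use the corresponding function $\Theta_b$. If $V\supset W$ is active, then $\fa_V$ vanishes on $W$. If $V\not\supset W$, then $\Theta_b$ vanishes on $\cO_V$-modules. So by Lemma~\ref{theta}(1) and (2), no replacement decreases the sum of $\Theta_b$ over all graded pieces of all the modules. Thus
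\begin{equation}\label{sum}
\Theta_b(\cO_M)\le\sum_{\cM^W}\sum_{a\ge0}\Theta_b(\cM^W_a).
\end{equation}

\emph{Step 3: comparison.} Let $\cM=\cM^W$. It is generated in degrees at most some $a_0$, over a tensor product of algebras $\cR^V$ with $V\supsetneq W$. So for $a\ge a_0$, the sheaf $\nu^*\cM_a$ is a quotient of
\[
\bigoplus_{k\le a_0}\nu^*\cM_k\otimes\Big(\bigoplus_V\nu^*\fa_V\Big)^{\otimes(a-k)}.
\]
Put $\mu=m\delta/2$. Lemmas~\ref{slopes} and~\ref{ideal} give $\mmin(\nu^*\cM_a)\ge\mu a-C$. Since $\cM_a$ is an $\cO_W$-module and $\dim W=q$, the definition of the mass says that
\[
\sum_{a\le A}\rk\cM_a=\frac{\mass\cM}{\vol W}\frac{A^j}{j!}+O(A^{j-1}).
\]
By Lemma~\ref{theta}(3),
\[
\sum_a\Theta_b(\cM_a)\le\mu\int_0^{(b+C)/\mu}\sum_{a\le x}\rk\cM_a\,dx=\frac{\mass\cM}{\mu^j\vol W}\frac{b^{j+1}}{(j+1)!}+O(b^j).
\]
Insert this in \eqref{sum}, compare with Lemma~\ref{jets}, and let $b\to\infty$. We obtain
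\[
m_W\ge\Big(\frac{jm\delta}{2\sigma}\Big)^j\vol W\qquad\text{for every }\sigma>\max(\sigma(W),0).
\]
As $m_W$ is finite, this forces $\sigma(W)>0$. Letting $\sigma\to\sigma(W)$ and using \eqref{total} gives \eqref{goal}. This proves Theorem~\ref{null}. \qed

\end{document}
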